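\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\DeclareMathOperator{\tr}{tr}

\title[Partial solutions of Garnier systems]{Algebraic partial solutions of Garnier systems of large dimension are hypergeometric pull-backs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider algebraic isomonodromic families of second order Fuchsian equations with $n$ non-apparent poles and Zariski dense monodromy. For $n\ge14$, we show that every such family with more than $3n/5-1$ moduli is obtained from a hypergeometric equation by Kitaev's method. The threshold is optimal for every $n\ge17$. Diarra proved that the base equation is hypergeometric for families which are complete and are assumed to be pull-backs; we assume neither. The proof combines the minimal model program with an area estimate and an inequality for algebraic integers. The extremal families are built explicitly from the icosahedral discriminant.
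\end{abstract}

\maketitle

\section{Introduction}

The Garnier system of rank $n-3$ governs the isomonodromic deformations of a second order Fuchsian equation on $\PP^1$ with $n$ non-apparent poles. For $n=4$ it is the Painlev\'e VI equation. Its independent variables are the positions of the poles, that is, a point of $M_{0,n}$. A solution is usually transcendental, but it may be algebraic over a subvariety of $M_{0,n}$ of some dimension $m$. We then speak of an algebraic \emph{partial solution} of dimension $m$. It is \emph{complete} if $m=n-3$, and \emph{non-elementary} if its monodromy is Zariski dense in $\PSL(\CC)$.

Kitaev's method \cite{Ki} produces such solutions by pulling back a fixed equation $E$ along a family of ramified covers. Doran \cite{Do} listed those which solve Painlev\'e VI. Diarra \cite{Di1} treated all Garnier systems: if a non-elementary pull-back is complete, then $E$ is hypergeometric, $n\le6$, and the covers belong to a short list. He also studied partial pull-back solutions in genus two \cite{Di2}.

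The other complete solutions have since been classified. Lisovyy and Tykhyy \cite{LT} settled $n=4$ with the help of a computer. Lam, Landesman and Litt \cite{LLL} treated the case where some local monodromy has infinite order. Bronstein and Maret \cite{BM}, using \cite{LT}, dealt with the remaining case and proved Tykhyy's conjecture. In particular there is no non-elementary complete solution for $n\ge7$.

Partial solutions, on the other hand, exist for all $n$. For example, let $E$ be the hypergeometric equation with exponents $(0,0,0)$, and let $\phi$ range over the general rational functions of degree $d$. Then $\phi^*E$ has $n=3d$ poles, which depend on $2d-2=2n/3-2$ moduli. One would like to know above which dimension Kitaev's method gives \emph{all} non-elementary partial solutions. This paper determines that dimension.

\begin{theo}\label{main}
Consider a non-elementary algebraic partial solution with $n$ non-apparent poles, of dimension
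\[ m>\frac{3n}{5}-1 .\]
It is a pull-back of a hypergeometric equation in each of the following cases:
\begin{enumerate}
\item $m>(n+1)/2$, which is automatic if $n\ge14$ or $n\in\{10,12\}$;
\item $n\ge7$ and some local monodromy has infinite order.
\end{enumerate}
\end{theo}

\begin{theo}\label{sharp}
For every $n\ge17$ there is a non-elementary algebraic partial solution with $n$ non-apparent poles, of dimension $\lfloor 3n/5\rfloor-1$, which is not a pull-back of any equation.
\end{theo}

For $n\le7$ the inequality $m>3n/5-1$ forces the solution to be complete, so that \cite{BM} applies. For $n\ge8$, Theorem \ref{main} leaves out only the four pairs
\[(n,m)=(8,4),\ (9,5),\ (11,6),\ (13,7),\]
with all local monodromies of finite order. We have not decided these. Our proofs do not use \cite{LT,LLL,BM}. Together with \cite{Di1}, they exclude non-elementary complete solutions for $n\ge8$ without a computer.

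As in \cite{LLL,BM}, we start from the Corlette--Simpson alternative: a solution which is not a pull-back has a period map to a polydisk, of some rank $r\ge2$ (Section 2). In Section 3 we show that $m\le3n/5-1$ if $r=2$, and $m\le n/2+r-3$ if $r\ge3$. Section 4 gives the estimate which removes the dependence on $r$. The two theorems are proved in Sections 5 and 6.

\section{The period map underlying a partial solution}

\subsection{Partial solutions and their models}
Let $Z$ be a smooth irreducible variety of dimension $m$, and let $t_1,\dots,t_n$ be disjoint sections of $X=Z\times\PP^1\to Z$, with union $T$. Assume that the induced map $Z\to M_{0,n}$ has finite general fibres. From now on, a \emph{partial solution} is a representation
\[\rho:\pi_1(X\setminus T)\to\PSL(\CC)\]
whose restriction to a fibre is Zariski dense and non-trivial around each $t_i$. This is equivalent to the notion of the introduction. Indeed, a Zariski dense group has trivial centralizer, so the monodromy of an algebraic isomonodromic family extends to the total space. The converse is the Riemann--Hilbert correspondence.

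We freely replace $Z$ by a dense open set or a finite cover. We write $C$ for a general fibre of $X\to Z$, and
\[c=n-3-m\]
for the codimension. The solution is a \emph{pull-back} of an equation $E$ if, on a dense open set, $\rho$ is the pull-back of the projective monodromy of $E$ by a rational map $X\dashrightarrow\PP^1$. If $E$ has three non-apparent poles, it can be taken hypergeometric.

\begin{lemm}\label{deg}
A line bundle with a non-zero map to $\Omega^\ell_X(\log T)|_C$ has degree at most $c+\ell$.
\end{lemm}

\begin{proof}
Let $\mathcal E=\Omega^1_X(\log T)|_C$, where $C$ lies over $z\in Z$. The connecting map of
\[0\to T_C(-T)\to\mathcal E^\vee\to T_zZ\otimes\mathcal O_C\to0\]
is the Kodaira--Spencer map, which is injective. So $H^0(\mathcal E^\vee)=0$, and $\mathcal E=\bigoplus_{j=0}^m\mathcal O(d_j)$ with all $d_j\ge1$. Since $\sum(d_j-1)=n-2-(m+1)=c$, any $\ell$ of the $d_j$ have sum at most $c+\ell$.
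\end{proof}

For $\ell=1$ this is a familiar deformation argument; compare \cite[\S2]{LLL} and \cite[\S2]{HZ}.

A \emph{model} of $\rho$ consists of a smooth projective variety $Y$, a dominant rational map $h:X\dashrightarrow Y$, a simple normal crossing divisor $D$, and a representation of $\pi_1(Y\setminus D)$ which pulls back to $\rho$. We require the monodromy around each component of $D$ to be non-trivial. We also require that two components do not have inverse monodromies where they meet. This can be achieved by blowing up such intersections, since the exceptional divisors then have trivial monodromy and are left out of $D$.

For $\frac12\le\tau\le\frac23$, put
\[D_\tau=\sum_j\delta_jD_j,\qquad
\delta_j=\begin{cases}1/2&\text{if the monodromy around $D_j$ has order $2$,}\\ \tau&\text{otherwise.}\end{cases}\]
The next statement plays the role of the orbifold Riemann--Hurwitz formula in \cite{Di1}.

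\begin{prop}\label{RH}
If $(Y,D)$ is a model of dimension $r$ and $K_Y+D_\tau$ is pseudo-effective, then $m\le\tau n+r-3$.
\end{prop}

\begin{proof}
After shrinking $Z$, the map $h$ is a morphism and $T'=h^{-1}(D)_{\rm red}$ is \'etale over $Z$. It contains $T$, and meets $C$ in $n+n'$ points, say. Pulling back $r$-forms gives a non-zero map from $h^*(K_Y+D)-(T'-T)$ to $\Omega^r_X(\log T)$. The curves $h(C)$ cover $Y$, so $h^*(K_Y+D_\tau)\cdot C\ge0$. By Lemma \ref{deg},
\[c+r\ \ge\ h^*(K_Y+D)\cdot C-n'\ \ge\ h^*(D-D_\tau)\cdot C-n'.\]
Each $t_i$ contributes at least $1-\tau$ to $h^*(D-D_\tau)\cdot C$. At each of the other $n'$ points the monodromy on $C$ is trivial. So either $h^*D$ has multiplicity at least $3$ there, or it has multiplicity $2$, coming from a single component whose monodromy has order $2$. In both cases the contribution is at least $1$. Hence $c+r\ge(1-\tau)n$.
\end{proof}

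\subsection{The period map}\label{period}
We use the following theorem of Corlette--Simpson \cite{CS} and Loray--Pereira--Touzet \cite[Corollary B]{LPT}. \emph{A Zariski dense representation of the fundamental group of a smooth quasi-projective variety in $\SL(\CC)$ factors projectively through a morphism to an orbicurve, or through a morphism to a polydisk Shimura orbifold and one of its tautological representations.}

After a base change, $\rho$ lifts to $\SL(\CC)$. Indeed, its restriction to a fibre has finitely many lifts, so we may assume that one of them is invariant under $\pi_1(Z)$. The remaining obstruction lies in $H^2(Z,\pm1)$ and vanishes \'etale locally.

\emph{Until the end of Section 4, we assume that $\rho$ is not a pull-back.} The second alternative then holds, and has the following consequences for the image $\Gamma$ of $\rho$.
\begin{itemize}
\item The field $F=\QQ(\tr\mathrm{Ad}\,\Gamma)$ is a totally real number field. For $A,B\in\Gamma$, the numbers $\tr^2A$ and $\tr[A,B]$ are integers of $F$.
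\item At each place $\sigma:F\to\RR$, the conjugate of $\Gamma$ lies in $\mathrm{PSU}(2)$ or in $\PSL(\RR)$. We call $\sigma$ \emph{compact} in the first case. Let $\Sigma$ be the set of non-compact places and $k=|\Sigma|$.
\item The group $\Gamma$ lies in an irreducible arithmetic lattice $\Lambda\subset\PSL(\RR)^\Sigma$ (see \cite{Vi}). There is an equivariant holomorphic map $f=(f_\sigma)$ from the universal cover of $X\setminus T$ to $\HH^\Sigma$, inducing an algebraic map to $\Lambda\backslash\HH^\Sigma$.
\end{itemize}
By Goursat's lemma and the definition of $F$, the group $\Gamma$ is Zariski dense in the $\QQ$-simple group which defines $\Lambda$.

More generally, a \emph{period map} on a smooth quasi-projective variety is a holomorphic map from its universal cover to $\HH^\Sigma$, equivariant for a homomorphism to $\Lambda$. We need two standard facts on variations of Hodge structure \cite[4.2.9]{De1}, \cite[1.13]{De2}, \cite{Sc}.
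\begin{itemize}
\item[(a)] A period map with virtually abelian monodromy is constant. In particular, if one coordinate $f_\sigma$ is constant, all of them are.
\item[(b)] On a given variety, a non-constant period map is determined by its monodromy.
\end{itemize}

Let $r$ be the generic rank of $f$, and let $X\dashrightarrow Y$ be the Stein factorization of the map to $\Lambda\backslash\HH^\Sigma$, so that $\dim Y=r$. The monodromy of a general fibre fixes a point of $\HH^\Sigma$. It is therefore a finite normal subgroup of $\Gamma$, hence trivial. So $\rho$ descends to an open subset of $Y$, and $r\ge2$ because $\rho$ is not a pull-back. After blowing up, we obtain a model $(Y,D)$ with a generically finite morphism $\Phi$ to the Baily--Borel compactification of $\Lambda\backslash\HH^\Sigma$. We fix this model.

\subsection{Angles and Euler numbers}
Consider a period map on the complement of a simple normal crossing divisor. Let $G=\{t=0\}$ be a component with monodromy $A\ne1$. There are two possibilities \cite{Sc}.
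\begin{itemize}
\item $A$ has finite order. At each $\sigma\in\Sigma$ it is a rotation of angle $2\pi\theta^\sigma_G$, with $0<\theta_G^\sigma<1$. In a disk coordinate centred at the fixed point, $f_\sigma$ is $t^{\theta^\sigma_G}$ times a holomorphic function.
\item $A$ is unipotent. At each $\sigma$ it can be written $z\mapsto z+\mu^\sigma$ with $\mu^\sigma>0$, and $f_\sigma-\frac{\mu^\sigma}{2\pi i}\log t$ is holomorphic. We put $\theta^\sigma_G=0$. In this case $F$ has no compact place.
\end{itemize}
In both cases $G$ is sent to a single point of the Baily--Borel compactification.

Let $\omega_\sigma$ be the pull-back by $f_\sigma$ of the hyperbolic area form divided by $2\pi$. On a projective variety, $\omega_\sigma$ represents a nef $\QQ$-divisor class $L_\sigma$, and the intersection numbers of these classes are the integrals of the forms \cite{Mu}. The sum of the $L_\sigma$ comes from the Baily--Borel compactification. So each $L_\sigma$ has degree zero on any curve sent to a point.

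The line bundle $f_\sigma^*\Omega^1_\HH$ extends across the divisor, with local generator $t^{-\theta_G^\sigma}dz$. This extension $M_\sigma$ has class $L_\sigma+\sum_G\theta^\sigma_G\,G$, and $df_\sigma$ maps it to the sheaf of logarithmic $1$-forms. On $(X,T)$ we obtain the \emph{Euler numbers}
\begin{equation}\label{euler}
e_\sigma=\deg M_\sigma|_C=\int_C\omega_\sigma+\sum_{i=1}^n\theta^\sigma_{t_i}.
\end{equation}
They are integers, and they are positive by (a).

\subsection{Consequences}

\begin{prop}\label{indep}
For every subset $I\subset\Sigma$ with $r$ elements, the $df_\sigma$, $\sigma\in I$, are generically independent, and
\[\sum_{\sigma\in I}(e_\sigma-1)\le c.\]
\end{prop}

\begin{proof}
Let $V\subset\Lambda\backslash\HH^\Sigma$ be the closure of the image of $X\setminus T$; it has dimension $r$. The Ax--Schanuel theorem \cite[Theorem 1.1]{MPT} implies the following. If $W\subset\HH^\Sigma$ is algebraic, and a component of its intersection with the preimage of $V$ has dimension greater than $\dim W+r-k$, then this component projects into a proper weakly special subvariety.

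Suppose the $df_\sigma$, $\sigma\in I$, are dependent. Take for $W$ the sets where the $z_\sigma$, $\sigma\in I$, are constant. Then a general point of $V$ lies on a proper weakly special subvariety of positive dimension. As the ambient group is $\QQ$-simple, such a subvariety lies in a proper special subvariety. There are countably many of these, so one of them contains $V$. This contradicts the Zariski density of $\Gamma$.

The inequality is now Lemma \ref{deg} applied to $\bigotimes_{\sigma\in I}M_\sigma\to\Omega^r_X(\log T)$.
\end{proof}

\section{A bound in terms of the rank of the period map}

We look for values of $\tau$ to which Proposition \ref{RH} applies. Suppose that $K_Y+D_\tau$ is \emph{not} pseudo-effective, for some rational $\tau$ with $\frac12<\tau<\frac23$.

By \cite[Corollary 1.3.3]{BCHM}, a minimal model program for the klt pair $(Y,D_\tau)$ ends with a Mori fibre space $Y'\to W$. Let $\Delta$ be the image of $D_\tau$ in $Y'$. Then $Y'$ is $\QQ$-factorial, the relative Picard number is $1$, and $-(K_{Y'}+\Delta)$ is relatively ample. Moreover, the log discrepancy $\alpha(G)$ of any divisor $G$ with respect to $(Y',\Delta)$ is at least its log discrepancy with respect to $(Y,D_\tau)$ \cite[3.38]{KM}.

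Choose a log resolution $\pi:\widehat Y\to Y'$ of $(Y',\Delta)$ which dominates $Y$. Let $\widehat D$ be the union of the divisors of $\widehat Y$ with non-trivial monodromy. Call a subvariety \emph{active} if $\Phi$ is not constant on it. The components of $\widehat D$ are inactive. The centre in $Y$ of an active divisor $G$ is not contained in $D$, so
\begin{equation}\label{disc}
\alpha(G)\ge1\qquad\text{if $G$ is active.}
\end{equation}
Fix $I\subset\Sigma$ with $r$ elements. The Jacobian of $(f_\sigma)_{\sigma\in I}$ has an effective divisor of zeros $R$, and
\begin{equation}\label{jac}
K_{\widehat Y}+\widehat D\sim\sum_{\sigma\in I}M_\sigma+R.
\end{equation}

The general fibre of $Y'\to W$ has dimension at least $2$. Otherwise it is a rational curve along which $\pi$ is an isomorphism, and $\Delta$ has degree less than $2$ on it. It then meets $\widehat D$ in at most $3$ points. The left side of \eqref{jac} has degree at most $1$ on this curve. But each $M_\sigma$ has positive degree by (a), so the right side has degree at least $r\ge2$.

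Let $S$ be a general complete intersection surface in a general fibre, and let $\widehat S=\pi^{-1}(S)$. By Bertini's theorem and adjunction, $(S,\Delta|_S)$ is klt and $\widehat S\to S$ is a log resolution. Each exceptional curve $G\subset\widehat S$ is a component of a general fibre of $\mathbf G\to\pi(\mathbf G)$, for an exceptional divisor $\mathbf G\subset\widehat Y$ with the same log discrepancy. So \eqref{disc} also holds on $\widehat S$.

\begin{lemm}\label{cusp}
Let $G\subset\widehat S$ be an active exceptional curve over a point $x\in S$. Then $S$ is smooth at $x$, and $\Delta|_S$ is locally $\tau\{v^2=u^q\}$ with $q\ge3$ odd. The curve $G$ is the exceptional divisor of the blow-up with weights $(2,q)$, and
\[1\le\alpha(G)=q+2-2q\tau<2.\]
The period map on $G$ has exactly three punctures. If $q=3$, then $L_\sigma\cdot G=\frac16-\theta^\sigma$, where $\theta^\sigma$ is the angle along $\{v^2=u^3\}$.
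\end{lemm}

\begin{proof}
The klt germ $(S,x)$ is a quotient $\CC^2/H$, with $H$ finite and acting freely outside the origin. Let $B\subset\CC^2$ be the preimage of the support of $\Delta$. All coefficients of $\Delta$ are at least $\frac12$, so $(\CC^2,\frac12B)$ is klt. The double cover branched along $B$ is then smooth or du Val. By (a), the local monodromy group is not virtually abelian. Hence $B$ has a simple singularity, and is quasi-homogeneous of some degree $d$ for coprime weights $(w_1,w_2)$.

Some branch of $B$ has coefficient $\tau$. Otherwise all branches have monodromy of order $2$. The local system then extends to the punctured du Val germ, whose fundamental group is finite, and this contradicts (a).

Let $G_0$ be the exceptional divisor of the weighted blow-up of $\CC^2$. The complement of $G_0$ and of the strict transform of $B$ has abelian local fundamental group at every point. By (a), no divisor over the origin other than $G_0$ can be active. So $G_0$ dominates $G$, with some ramification index $e$, and
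\[1\le e\,\alpha(G)=\alpha(G_0)<w_1+w_2-d/2.\]
The right side takes the following values.
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Type & $A_{2j}$ & $A_{2j-1}$ & $D_{2j+2}$ & $D_{2j+3}$ & $E_6$ & $E_7$ & $E_8$\\
\hline
$w_1,w_2$ & $2,2j+1$ & $1,j$ & $1,j$ & $2,2j+1$ & $3,4$ & $2,3$ & $3,5$\\
\hline
$d$ & $4j+2$ & $2j$ & $2j+1$ & $4j+4$ & $12$ & $9$ & $15$\\
\hline
$w_1+w_2-d/2$ & $2$ & $1$ & $1/2$ & $1$ & $1$ & $1/2$ & $1/2$\\
\hline
\end{tabular}
\end{center}
Only $A_{2j}$ is possible. With $q=2j+1$ we get $\alpha(G_0)=q+2-2q\tau<2$, so $e=1$.

The curve $G_0\simeq\PP^1$ has three special points: two quotient singularities, of orders $2$ and $q$, and a smooth point where it meets $B$ transversally. The group $H$ fixes each of them, so it acts trivially on $G_0$. Thus $|H|=e=1$.

The punctures of the period map on $G$ are among these three points, and all three occur by (a). Their angles are $\frac12$, some $\psi^\sigma\in\frac1q\ZZ\cap(0,1)$, and $\theta^\sigma$. The Euler number of a thrice-punctured sphere is positive and at most $\deg\Omega^1(\log)=1$. So $0<L_\sigma\cdot G=\frac12-\psi^\sigma-\theta^\sigma$. For $q=3$ this forces $\psi^\sigma=\frac13$.
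\end{proof}

\begin{prop}\label{rank}
If $r=2$, then $m\le\frac{3n}5-1$. If $r\ge3$, then $m\le\frac n2+r-3$.
\end{prop}

\begin{proof}
By Proposition \ref{RH}, it suffices to show that $K_Y+D_{3/5}$ is pseudo-effective if $r=2$, and that $K_Y+D_{1/2}$ is pseudo-effective if $r\ge3$. Suppose not. The pseudo-effective cone is closed, so we are in the situation above, with $\tau>\frac35$ when $r=2$.

\emph{Case $r=2$.} Here $S=Y'$ has Picard number $1$, and $\widehat S=\widehat Y$. As $\tau>\frac35$, only $q=3$ can occur in Lemma \ref{cusp}. Write $I=\{\sigma,\sigma'\}$. Then $L_\sigma^2=L_{\sigma'}^2=0$ and $L_\sigma\cdot L_{\sigma'}>0$.

Let $B_i$ be the components of $\Delta$, with angles $\theta_i^\sigma$. Let $\widehat B_i$ be the strict transform of $B_i$, plus the rational combination of inactive exceptional curves which makes it orthogonal to all such curves. Over a cusp as in Lemma \ref{cusp}, contracting the inactive curves gives the weighted blow-up. So, for an active exceptional curve $G$, the number $\widehat B_i\cdot G$ is $1$ if $G$ lies over a point of $B_i$, and $0$ otherwise. By Lemma \ref{cusp}, the class
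\[N=L_\sigma-L_{\sigma'}+\sum_i(\theta_i^\sigma-\theta_i^{\sigma'})\widehat B_i\]
is orthogonal to every exceptional curve. It is therefore a real multiple of the pull-back of an ample class on $S$. Its products with two nef classes cannot have opposite signs. But $\widehat B_i$ is supported on inactive curves, so
\[N\cdot L_\sigma=-L_\sigma\cdot L_{\sigma'}<0,\qquad N\cdot L_{\sigma'}=L_\sigma\cdot L_{\sigma'}>0,\]
a contradiction.

\emph{Case $r\ge3$.} Let $G\subset\widehat S$ be an active exceptional curve, and let $\mathbf G\subset\widehat Y$ be the corresponding divisor. It is swept out by deformations of $G$. These are thrice-punctured spheres with the same monodromy, so by (b) they have the same image under $\Phi$. Thus $\dim\Phi(\mathbf G)=1<r-1$, and the Jacobian vanishes along $\mathbf G$. Consequently $R|_{\widehat S}\ge\sum G$, the sum being over the active exceptional curves.

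Let $L=L_\sigma|_{\widehat S}$ for some $\sigma\in\Sigma$. This class is nef, non-zero, and orthogonal to inactive curves. From \eqref{jac} we get
\[K_{\widehat Y}\cdot L\ \ge\ \sum_G G\cdot L .\]
On the other hand, $-\pi^*(K_{Y'}+\Delta)$ is nef and big on $\widehat S$, and $\alpha(G)<2$. Therefore
\[K_{\widehat Y}\cdot L=\pi^*(K_{Y'}+\Delta)\cdot L+\sum_G(\alpha(G)-1)\,G\cdot L\ <\ \sum_GG\cdot L,\]
again a contradiction.
\end{proof}

\section{A lower bound for the Euler numbers}

Call an element of $\Gamma$ \emph{peripheral} if it is conjugate to the monodromy around some $t_i$. Such an element $A$ has a unique fixed point, in $\HH^\Sigma$ or in $(\partial\HH)^\Sigma$. Two peripheral elements commute exactly when they have the same fixed point.

Fix $\sigma\in\Sigma$ and write $A=\pm\exp\xi_A$. Here $\xi_A$ is conjugate under $\SL(\RR)$ to $\pi\theta_A\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ or to $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For $z\in\HH$, let $I_z$ be the conjugate of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ which fixes $z$, and put
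\[\psi_A^\sigma(z)=-\tr(\xi_AI_z)/2\pi .\]
This equals $\theta_A\cosh d(z,p)$ if $A$ is a rotation about $p$, and $\mu/(2\pi\,\mathrm{Im}\,z)$ if $A$ is $z\mapsto z+\mu$.

For non-commuting peripheral elements $A,B$, put
\[s_\sigma(A,B)=\sqrt{\det(\xi_A+\xi_B)} .\]
Then $\xi_A+\xi_B=s_\sigma I_p$ for some $p\in\HH$, so that
\begin{equation}\label{sum}
\psi^\sigma_A+\psi^\sigma_B\ge s_\sigma(A,B)/\pi .
\end{equation}

\subsection{An area estimate}
The next proof follows the method of Hwang--To \cite{HT} and Bakker--Tsimerman \cite{BT}. The estimate with constant $1/2\pi$ at the cusps of a Hilbert modular variety is due to the latter. We need a version with weights and elliptic points.

\begin{prop}\label{area}
Let $w_\sigma>0$ for $\sigma\in\Sigma$. Suppose that $\sum w_\sigma s_\sigma(A,B)\ge\kappa>0$ for all non-commuting peripheral elements $A,B$. Then
\[\sum_{\sigma\in\Sigma}w_\sigma e_\sigma\ge\frac{n\kappa}{2\pi}.\]
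\end{prop}

\begin{proof}
Fix $0<\beta<\kappa/2\pi$. Put $\Psi_A(z)=\sum w_\sigma\psi_A^\sigma(z_\sigma)$ and $\Theta_A=\sum w_\sigma\theta_A^\sigma$. For each peripheral fixed point $P$, let $\Omega_P\subset\HH^\Sigma$ be the union of the sets $\{\Psi_A<\beta\}$, over the peripheral elements $A$ fixing $P$. Each $\log\Psi_A$ is $1$-Lipschitz for the maximum of the hyperbolic distances. By \eqref{sum}, the distance between two of the sets $\Omega_P$ is thus at least $\log(\kappa/\pi\beta-1)>0$.

We introduce real coordinates $x_\sigma<0$ and a function $g$ adapted to $P$.
\begin{itemize}
\item If $P\in\HH^\Sigma$, use disk coordinates centred at $P$. Put $x_\sigma=\log|z_\sigma|$, $g(x)=-\log(1-e^{2x})$ and $v_A=(\theta_A^\sigma)$.
\item Otherwise, move $P$ to infinity. Put $x_\sigma=-2\pi\,\mathrm{Im}\,z_\sigma$, $g(x)=-\log(-x)$ and $v_A=(\mu_A^\sigma)$.
\end{itemize}
Normalize $dd^c$ so that $dd^c\log|t|$ is the Dirac mass. The convex function $\varphi_P(x)=\sum w_\sigma g(x_\sigma)$ is a potential for $\omega=\sum w_\sigma\omega_\sigma$. For $A$ fixing $P$,
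\[\langle v_A,\nabla\varphi_P\rangle=\Psi_A-\Theta_A .\]

Let $\widetilde\varphi_P$ be the supremum of the affine functions of $x$ tangent to $\varphi_P$ at points outside $\Omega_P$. There are such points, since $\Omega_P$ is disjoint from some of its translates. The function $\widetilde\varphi_P$ is convex and increasing in each variable, hence plurisubharmonic on $\HH^\Sigma$. It is at most $\varphi_P$, with equality outside $\Omega_P$. So
\[u=\sum_P(\widetilde\varphi_P-\varphi_P)\]
has locally at most one non-zero term. It is $\Gamma$-invariant and satisfies $u\le0$ and $\omega+dd^cu\ge0$. No $f_\sigma$ is constant on $C$, so $u\circ f$ is a function on $C\setminus T$ which is not identically $-\infty$.

Let $t$ be a local coordinate at $t_i$, let $A$ be the local monodromy, and let $P$ be its fixed point. Fix a base point $x^0$. For some constant $K$ we have, coordinate by coordinate,
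\[x(f(t))\le x^0+(\log|t|+K)\,v_A .\]
Every affine function in the definition of $\widetilde\varphi_P$ is increasing, is at most $\varphi_P(x^0)$ at $x^0$, and has slope at least $\beta-\Theta_A$ in the direction $v_A$. Hence
\[(\varphi_P+u)\circ f\ \le\ \widetilde\varphi_P\circ f\ \le\ (\beta-\Theta_A)\log|t|+O(1).\]
On the other hand, $\varphi_P\circ f=O(\log|\log|t||)$. It follows that $\omega+dd^c(u\circ f)$ extends to a positive measure on $C$, of total mass $\int_C\omega$, with mass at least $\beta-\Theta_A$ at $t_i$. Summing over $i$ and using \eqref{euler}, we get $\sum w_\sigma e_\sigma\ge n\beta$. Now let $\beta$ tend to $\kappa/2\pi$.
\end{proof}

\subsection{An arithmetic inequality}
To control the compact places we use an auxiliary polynomial, in the manner of Smyth \cite{Sm}. It is built from the quantities in J\o rgensen's inequality \cite{Jo}.

\begin{prop}\label{arith}
Let $A,B$ be non-commuting peripheral elements, and $s_\sigma=s_\sigma(A,B)$.
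\begin{enumerate}
\item If $F$ has no compact place, then $\prod_{\sigma\in\Sigma}s_\sigma\ge1$.
\item In all cases, $\sum_{\sigma\in\Sigma}s_\sigma\ge\frac45k$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the following integers of $F$, and their analogues for $B$:
\[\gamma=\tr[A,B]-2,\qquad\lambda_A=4-\tr^2A,\qquad J_A=\gamma+\lambda_A,\]
\[Q_A=(4-\lambda_A)\,\gamma\,(\gamma+1)\,J_A\,(J_A-1).\]
At a place $\sigma\in\Sigma$, let $\xi_A'$ be the traceless part of $\exp\xi_A$. It is $\xi_A$ times a factor in $(0,1]$. Put $a=\sin\pi\theta_A$, $b=\sin\pi\theta_B$ and $\eta=-\tr(\xi'_A\xi'_B)>2ab$. Then
\[\lambda_A=4a^2,\qquad\lambda_B=4b^2,\qquad\gamma=\eta^2-4a^2b^2,\]
\[x:=a^2+b^2+\eta=\det(\xi'_A+\xi'_B)\le s_\sigma^2 .\]
In particular $0<\gamma\le x^2\le s_\sigma^4$. The norm of $\gamma$ is a non-zero integer, which proves (1).

If $A$ or $B$ has order $2$, then $s_\sigma\ge\pi/2$ and (2) holds. So we assume $\lambda_A,\lambda_B\neq4$. Then $Q_A\ne0$ unless $J_A=1$, and likewise for $B$.

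\emph{Step 1: at a compact place, $|Q_A|\le1$ and $|Q_B|\le1$.} Write $\lambda=\lambda_A$. Here $\lambda_A,\lambda_B\in[0,4]$ and $\gamma=-\frac14\lambda_A\lambda_B\sin^2\delta$, where $\delta$ is the angle between the axes. So $-\lambda\le\gamma\le0$, and $y=-\gamma J_A$ lies in $[0,\lambda^2/4]$. Since $(\gamma+1)(J_A-1)=\lambda-1-y$,
\[|Q_A|=(4-\lambda)\,y\,|\lambda-1-y|\le(4-\lambda)\max\Big(\frac{(\lambda-1)^2}4,\ \frac{\lambda^2(\lambda-2)^2}{16}\Big).\]
We have $(4-\lambda)(\lambda-1)^2=4-\lambda(\lambda-3)^2\le4$. Also $\lambda(4-\lambda)\cdot(\lambda-2)^2\le4$, because the two factors have sum $4$. As $\lambda\le4$, the claim follows.

\emph{Step 2: estimates at a place $\sigma\in\Sigma$.} Put $p=\eta-2ab$ and $q=\eta+2ab$. Both lie in $[0,x]$, and $\gamma=pq$. Expanding gives
\[\Pi:=J_AJ_B=(p+q-pq)^2+4(x-1)pq .\]
This is convex in $p$ and in $q$ separately. Evaluating at the corners of $[0,x]^2$, we get
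\begin{equation}\label{Pi}
\Pi\le\max(x^2,x^4).
\end{equation}
Since $\gamma\le J_A$, we have $(\gamma+1)|J_A-1|\le\max(1,J_A)^2$. Hence
\begin{equation}\label{QQ}
|Q_AQ_B|^{1/2}\le4\gamma\sqrt\Pi\,\max(1,J_A,J_B,\Pi).
\end{equation}
If $x\ge1$, this is at most $4x^8$, by \eqref{Pi} and the inequalities $\gamma\le x^2$ and $\gamma J_A,\gamma J_B\le\Pi$.

Suppose $x\le1$. From $(x-p)(x-q)\ge0$ we get $0\le p+q-pq\le x+\gamma(1-x)/x$, and therefore
\[\sqrt\Pi\le x-\gamma(1-x)/x .\]
Multiply by $\gamma$ and maximize over $0\le\gamma\le x^2$. This gives $\gamma\sqrt\Pi\le x^4$ if $x\ge\frac12$, and $\gamma\sqrt\Pi\le\frac{x^3}{4(1-x)}\le\frac{x^3}2$ if $x\le\frac12$. Next, write $\sqrt\gamma=xv$ with $0\le v\le1$. Then $a^2\le x-\eta\le x(1-v)$, so
\[\gamma J_A\le x^2v^2\big(x^2v^2+4x(1-v)\big)\le x^3v^2(2-v)^2\le x^3 .\]
The same holds for $B$. As $\sqrt\Pi\le x\le1$, the right side of \eqref{QQ} is at most $\max(2x^3,4x^4)$. For every $x$ we conclude that
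\begin{equation}\label{env}
|Q_AQ_B|^{1/2}\le\max(2s_\sigma^6,\ 4s_\sigma^8,\ 4s_\sigma^{16}).
\end{equation}

\emph{Step 3: conclusion.} By concavity of the logarithm, for positive $K,j,\nu,s$,
\[\log(Ks^j)\le\nu s+\big(\log K+j\log(j/\nu)-j\big).\]
The bracket is less than $-\frac45\nu$ in each of the following cases.
\begin{center}
\begin{tabular}{|c|ccc|cc|}
\hline
$\nu$ & $11.3$ & $11.3$ & $11.3$ & $13$ & $13$\\
\hline
$(K,j)$ & $(2,6)$ & $(4,8)$ & $(4,16)$ & $(4,8)$ & $(8,16)$\\
\hline
bracket less than & $-9.10$ & $-9.37$ & $-9.04$ & $-10.49$ & $-10.59$\\
\hline
\end{tabular}
\end{center}

If $J_A\ne1$ and $J_B\ne1$, then $Q_AQ_B$ is a non-zero algebraic integer. By Step 1 and \eqref{env},
\[0\le\tfrac12\log|N_{F/\QQ}(Q_AQ_B)|\le11.3\sum_{\sigma\in\Sigma}\big(s_\sigma-\tfrac45\big).\]

Suppose that exactly one of them is $1$, say $J_A=1$. At a place of $\Sigma$ we then have $\gamma\le1$ and $J_B=\Pi$. If $x\le1$, then \eqref{Pi} gives $\gamma\le J_B\le x^2$, so $|Q_B|\le4\gamma J_B\le4x^4$. If $x\ge1$, it gives $|Q_B|\le8J_B|J_B-1|\le8x^8$. Hence
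\[0\le\log|N_{F/\QQ}(Q_B)|\le13\sum_{\sigma\in\Sigma}\big(s_\sigma-\tfrac45\big).\]

Finally, if $J_A=J_B=1$, then \eqref{Pi} gives $s_\sigma\ge1$ for all $\sigma\in\Sigma$.
\end{proof}

\section{Partial solutions of large dimension}

\begin{prop}\label{high}
Suppose that $\rho$ is not a pull-back and that $r\ge3$. Then $m\le(n+1)/2$. If some local monodromy has infinite order, then $m\le n/2$ and $(n,m)\ne(8,4)$.
\end{prop}

\begin{proof}
Apply Propositions \ref{area} and \ref{arith} with all $w_\sigma=1$. The mean of the $e_\sigma$ is at least $\beta n$, where $\beta=\frac2{5\pi}$. If some local monodromy has infinite order, there is no compact place, and the inequality of arithmetic and geometric means allows $\beta=\frac1{2\pi}$.

Proposition \ref{indep}, applied to the $r$ largest Euler numbers, gives $c\ge r(\beta n-1)$. Proposition \ref{rank} gives $r\ge n/2-c$. If $\beta n\ge1$, we obtain $c\ge(n/2-c)(\beta n-1)$, that is,
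\[c\ge\frac n2-\frac1{2\beta}.\]
This is trivially true if $\beta n<1$. So $m\le\frac n2+\frac1{2\beta}-3$. The two bounds follow from $\frac{5\pi}4<4$ and $\pi<\frac72$.

Suppose now that $(n,m)=(8,4)$ and that there is no compact place. Then $c=1$, so $\prod e_\sigma\le2$ by Proposition \ref{indep}. Take $w_\sigma=1/e_\sigma$. By Proposition \ref{arith}(1), we have $\sum w_\sigma s_\sigma\ge k\,2^{-1/k}$. Proposition \ref{area} now gives $(4/\pi)^k\le2$. This is false, since $k\ge r\ge3$ and $\pi^3<32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the solution is not a pull-back. Since $m>3n/5-1$, Proposition \ref{rank} gives $r\ge3$. In case (1), this contradicts Proposition \ref{high}. In case (2), that proposition gives $3n/5-1<m\le n/2$. For $n\ge7$, the only solution in integers is $(n,m)=(8,4)$, which is excluded.

So the solution is a pull-back of some equation $E$. The line $\PP^1$, with the divisor $D$ of non-apparent poles of $E$, is a model of dimension $1$. If $\deg D\ge4$, then $K_{\PP^1}+D_{1/2}$ has non-negative degree, and Proposition \ref{RH} gives $m\le n/2-2$, a contradiction. As the monodromy is not abelian, $\deg D=3$, and $E$ can be taken hypergeometric.
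\end{proof}

\section{Example: curves in the icosahedral plane}

We now prove Theorem \ref{sharp}. The link between the icosahedral invariants and the Hilbert modular surface of $\QQ(\sqrt5)$ is classical \cite{Hi}; see also \cite{MP} and the icosahedral solutions of \cite{DM}. What we need is a suitable family of curves.

\subsection{The local system}
The reflection group $H_3$ has basic invariants $A,B,C$ of degrees $2,6,10$, to which we give weights $1,3,5$. Its discriminant, computed by Klein (see \cite{Hi}), has weight $15$:
\[\Delta=C^3-80A^2BC^2+720AB^3C-1728B^5+64A^3(AC-5B^2)^2 .\]
By \cite{Br}, the fundamental group of $\{\Delta\ne0\}\subset\CC^3$ is generated by meridians $g_1,g_2,g_3$, with relations
\[g_1g_2g_1g_2g_1=g_2g_1g_2g_1g_2,\qquad g_2g_3g_2=g_3g_2g_3,\qquad g_1g_3=g_3g_1 .\]
With $\varepsilon=(3+\sqrt5)/2$, these relations are satisfied by
\[g_1=\begin{pmatrix}1&\varepsilon\\0&1\end{pmatrix},\qquad
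g_2=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad
g_3=\begin{pmatrix}1&1\\0&1\end{pmatrix}.\]

This representation is Zariski dense. It does not factor through an orbicurve: the commuting elements $g_1,g_3$ have image $\ZZ^2$, while abelian subgroups of a hyperbolic orbicurve group are cyclic. By \S\ref{period} it has a period map, with $F=\QQ(\sqrt5)$ and $k=2$. Along the nodal locus $\{y_1=y_3=0\}$ of the discriminant, the local group is generated by $g_1,g_3$, and
\[2\pi i\,df_\sigma=\sigma(\varepsilon)\frac{dy_1}{y_1}+\frac{dy_3}{y_3}+\text{(holomorphic)}.\]
So the period map has rank $2$. An orbit of $\CC^*$ defines a central loop, which has trivial projective monodromy. The period map therefore descends to a generically finite map on an open subset of the weighted plane $\PP(1,3,5)$.

In the chart $A=1$, put $u=C-5B^2$. Then $\Delta=64u^2-128B^5$, up to terms of higher weight when $(B,u)$ have weights $(2,5)$. This cusp corresponds to the dihedral subgroup of order $10$, so its local group is conjugate to $\langle g_1,g_2\rangle$. The projective image of this group is the Hecke group $\ZZ/2*\ZZ/5$. It has trivial centre, and its abelianization $\ZZ/10$ is generated by a meridian.

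\subsection{The family}
Write
\[n=15d-10j-3i,\qquad0\le j\le2,\quad0\le i\le4 .\]
For $n\ge17$ we have $5d\ge5j+2i$. Indeed, this amounts to $n\ge5j+3i$, which is clear for $n\ge22$. For $n=17,\dots,21$, the pairs $(j,i)$ are $(1,1)$, $(0,4)$, $(2,2)$, $(1,0)$, $(0,3)$. It follows that $3d\ge2j+i$ as well.

Choose successively, in general position:
\begin{itemize}
\item points $p_1,\dots,p_j,q_1,\dots,q_i$ of $\PP^1$, and a binary form $A$ of degree $d$;
\item a form $B$ of degree $3d$, vanishing to order $2$ at the $p$'s and to order $1$ at the $q$'s;
\item a form $C$ of degree $5d$, such that $AC-5B^2$ vanishes to order $5$ at the $p$'s and to order $2$ at the $q$'s.
\end{itemize}
The form $C$ ranges over an affine space of dimension $5d+1-5j-2i\ge1$. We pull back the projective local system by $(A:B:C):\PP^1\to\PP(1,3,5)$.

At each $p$, the form $\Delta(A,B,C)$ vanishes to order exactly $10$. A small loop is homotopic to an orbit of the weighted circle action at the cusp. It is central in the local group, so its monodromy is trivial.

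At each $q$, the order of vanishing is exactly $4$. The monodromy is non-trivial, since its class in $\ZZ/10$ is $4$.

The other $15d-10j-4i$ zeros are simple, by generic smoothness. Indeed, away from the $p$'s and $q$'s the value of $C$ varies freely, and $\Delta$ is a monic cubic in $C$ with generically distinct roots. The monodromy at these zeros is non-trivial and unipotent. Altogether there are $15d-10j-3i=n$ non-apparent poles.

The number of parameters is
\[(i+j)+(d+1)+(3d+1-2j-i)+(5d+1-5j-2i)=9d-6j-2i+3 .\]
Consider a connected subfamily along which the $n$ poles stay fixed. By (b), its members have the same period map. Since the period map of $\PP(1,3,5)$ is generically finite, they define the same map to $\PP(1,3,5)$. So the components of the general fibres of the map to $M_{0,n}$ are orbits of $\mathrm{GL}_2(\CC)$. The image has dimension
\[9d-6j-2i-1=\Big\lfloor\frac{3n}5\Big\rfloor-1 .\]
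Take for $Z$ a slice to these orbits.

The curves cover $\PP(1,3,5)$, so the monodromy of the total space is Zariski dense. The monodromy of a fibre is a non-trivial normal subgroup of it, hence also Zariski dense. We thus have a partial solution. Its period map has rank $2$, whereas by (a) a period map of a pull-back has rank at most $1$. This proves Theorem \ref{sharp}.\qed

The construction also works for $(d,j,i)=(1,1,0)$. It then gives a complete solution with five unipotent poles which is not a pull-back; compare the finite orbit attached to $H_3$ in \cite{Va}.

\end{document}
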